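\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rmks}{Remarks}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathbb{D}}
\newcommand\B{\mathcal{B}}
\newcommand\M{\mathcal{M}}
\newcommand\N{\mathcal{N}}
\newcommand\dbar{\overline{\partial}}
\newcommand\pr{\operatorname{pr}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\phi{\varphi}

\title[A direct proof of the strict chord property]{A direct proof of the strict Arnold chord property for periodic Reeb flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Ziltener showed that every closed Legendrian submanifold meets some characteristic in two distinct points, provided that the Reeb flow is a free circle action and the contact manifold is a suitable hypersurface in the product of a ball and an exact symplectic manifold. His proof relies on Chekanov's theorem on displacement energy. We give a short proof of the full result from textbook elliptic theory. A H\"older estimate for Gromov's inhomogeneous Cauchy--Riemann equation takes the place of Hofer geometry, Floer theory, and Gromov compactness.
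\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

\subsection{The strict chord property}
Let $\alpha$ be a contact form on a manifold $M$, which is allowed to be noncompact and to have boundary. The unparametrized Reeb orbits of $\alpha$ are called \emph{characteristics}. The \emph{period} of a closed characteristic is the time that the Reeb flow needs to go around it once. In the terminology of F.~Ziltener \cite{Zi}, the pair $(M,\alpha)$ has the \emph{strict chord property} if every nonempty closed\footnote{A closed manifold is compact and has no boundary.} Legendrian submanifold contains two distinct points that lie on the same characteristic. The study of such chords goes back to V.~I.~Arnol'd \cite{Ar}.

The purpose of this note is to give a simpler proof of the main theorem of \cite{Zi}. On $\C^n=\R^{2n}$ we use the one-form
\[\lambda_0:=\frac12\sum_{j=1}^n\operatorname{Im}\big(\bar z_j\,dz_j\big),\]
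and we write $\overline B^{2n}(a):=\{z\in\C^n\mid\pi|z|^2\leq a\}$.

\begin{thm}[strict chord property, \cite{Zi}]\label{thm:chord}
Assume that the characteristics of $(M,\alpha)$ are all closed and have a common period $T$. Let $(W,d\lambda)$ be a geometrically bounded\footnote{That is, some compatible almost complex structure $J_W$ induces a complete metric $d\lambda(\cdot,J_W\cdot)$ whose sectional curvature is bounded and whose injectivity radius has a positive lower bound.} exact symplectic manifold, $n\geq\frac12\dim W+2$ an integer, and $\phi:M\to\C^n\times W$ an embedding, such that
\begin{gather*}
\dim M=2n+\dim W-1,\\
\phi(M)\subseteq\overline B^{2n}(T)\times W,\qquad\phi^*(\lambda_0\oplus\lambda)=\alpha.
\end{gather*}
Then $(M,\alpha)$ has the strict chord property.
\end{thm}

Taking $W$ to be a point, we recover the best known case.

\begin{cor}[sphere]\label{cor:sphere}
If $n\geq2$ then $\big(S^{2n-1},\lambda_0|_{S^{2n-1}}\big)$ has the strict chord property.
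\end{cor}

\begin{Rmks}
\begin{enumerate}[(i)]
\item Corollary \ref{cor:sphere} contains Gromov's theorem that $\C^{n-1}$ has no closed exact Lagrangian submanifold $Q$. Indeed, shrink $Q$ into the open unit ball and write $\lambda_0|_Q=dh$. Then $z\mapsto e^{-2ih(z)}\big(z,\sqrt{1-|z|^2}\big)$ is a Legendrian embedding into $S^{2n-1}$ that meets no Hopf circle twice. So one should not expect a proof without analysis.
\item Some bound on $\dim W$ is needed. For $(W,\lambda)=(\C^n,\lambda_0)$ and $M=S^{2n-1}\times W$ the Legendrian $\{(z,\bar z)\mid|z|=1\}$ meets no characteristic twice.
\end{enumerate}
\end{Rmks}

\subsection{Lagrangian submanifolds over the ball}
Given $(W,\lambda)$ and $n$, we write
\[X:=\C^n\times W,\qquad\Lambda:=\lambda_0\oplus\lambda,\qquad\omega:=d\Lambda,\]
and denote by $\pr:X\to\C^n$ the projection. Theorem \ref{thm:chord} follows quickly from the next result.

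\begin{thm}[projection onto the sphere]\label{thm:proj}
Let $(W,d\lambda)$ be geometrically bounded, $n\geq1$, and $K\subseteq\overline B^{2n}(\pi)\times W$ a nonempty closed Lagrangian submanifold of $X$, such that
\begin{equation}\label{eq:periods}
\int_\gamma\Lambda\in\pi\Z\quad\text{for every loop $\gamma$ in $K$.}
\end{equation}
Then $\pr(K)$ contains the unit sphere $S^{2n-1}$.
\end{thm}

This statement is implicit in \cite{Zi}, where it results from comparing two bounds on the displacement energy of $K$. The lower bound is Yu.~Chekanov's theorem \cite{Ch}, which carries all of the analytic difficulty.

We prove Theorem \ref{thm:proj} directly. Suppose that $\pr(K)$ misses a unit vector $v$. We consider disks $u$ of symplectic area zero with boundary on $K$ that solve $\dbar u=(sv,0)$ for some $s\in\R$, and argue in three steps.
\begin{enumerate}[(a)]
\item Averaging over the boundary circle gives $|s|\leq\rho$ for a constant $\rho<1$. Hence every piece of the disk has area at most $\pi\rho^2$ in absolute value.
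\item An isoperimetric inequality controls the area of a piece modulo $\pi$. By (a) it controls the area itself. This gives a uniform H\"older bound, so the solutions form a compact space.
\item After a small perturbation this space is a union of circles on which $s$ changes sign exactly once. This is impossible.
\end{enumerate}
Apart from standard differential geometry and topology, the proof uses only the three textbook results stated in Appendix \ref{sec:tools}: Morrey's lemma, local elliptic regularity, and the Riemann--Roch theorem on the disk. It needs no displacement energy, no Floer trajectories, no compactness theorem for cusp curves, and no removal of singularities.

\subsection{Related work}
The reduction of Theorem \ref{thm:chord} to Theorem \ref{thm:proj} in Section \ref{sec:chord} is Ziltener's. It is a variant of a construction of K.~Mohnke \cite{Mo}. The theorem of Chekanov on which both authors rely is proved with Floer's equation and Gromov compactness, in \cite{Ch} as well as in the simplified treatment by Y.-G.~Oh \cite{Oh}.

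The equation $\dbar u=\text{const}$ and the parity argument in step (c) are due to M.~Gromov \cite{Gr}. The closest precursor of our argument is the work of J.-C.~Sikorav \cite{Si}, who used this equation to bound the generator of the period group of a rational Lagrangian submanifold of a cylinder. Accounts of the method can be found in \cite{ALP}, \cite[Chapter 4]{Po}, and \cite[Section 9.2]{MS}. There the conclusion is obtained by letting a holomorphic disk bubble off.

Deriving energy decay from an isoperimetric inequality is a classical device that goes back to C.~B.~Morrey. For holomorphic curves it is usually applied where the energy is already small, as in \cite[Section 4.5]{MS}. The point of steps (a) and (b) is that, because of \eqref{eq:periods}, it applies here from the scale of the whole disk downwards. In a similar spirit, but by different arguments, S.~Faisal \cite{Fa} avoids bubbling analysis for the spheres of minimal area in the proof of the nonsqueezing theorem.

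Strict chords on other hypersurfaces in $\R^{2n}$ have been found, under various assumptions, by K.~Cieliebak and K.~Mohnke \cite{CM}, J.~Kang \cite{Ka}, J.~Kang and J.~Zhang \cite{KZ}, and D.~Cant \cite{Ca}. An example due to M.~Hutchings, recorded in \cite{Ka}, shows that the strict chord property fails for some star-shaped hypersurfaces.

\section{Proof of Theorem \ref{thm:chord} (strict chord property)}\label{sec:chord}

\begin{proof}[Proof of Theorem \ref{thm:chord}]
Multiplying $\alpha$ and $\lambda$ by $\pi/T$, and the $\C^n$-component of $\phi$ by $\sqrt{\pi/T}$, we may assume that $T=\pi$. The Reeb flow $(\psi_t)$ is then a free action of $\R/\pi\Z$. Suppose that a nonempty closed Legendrian submanifold $L$ meets each characteristic at most once. Then the map
\[\iota:(\R/\pi\Z)\times L\to M,\qquad\iota(t,q):=\psi_t(q),\]
is injective. Its differential sends $\partial_t$ to the Reeb vector field and sends $TL$ injectively into $\ker\alpha$. Hence $\iota$ is an embedding, and
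\[(\phi\circ\iota)^*\Lambda=\iota^*\alpha=dt.\]
The image $K$ of $\phi\circ\iota$ has dimension $n+\frac12\dim W$. It is therefore a closed Lagrangian submanifold that satisfies \eqref{eq:periods} and lies in $\overline B^{2n}(\pi)\times W$.

By Theorem \ref{thm:proj} the smooth map $\pr/|\pr|$, defined on an open subset of $K$, is onto $S^{2n-1}$. Since $\dim K\leq2n-2$, this contradicts Sard's theorem. This proves Theorem \ref{thm:chord}.
\end{proof}

\section{Proof of Theorem \ref{thm:proj} (projection onto the sphere)}\label{sec:proj}

Let $K$ be as in Theorem \ref{thm:proj}, and suppose that there is a unit vector $v\in\C^n\setminus\pr(K)$. We equip $X$ with $J:=i\oplus J_W$ and the metric $\omega(\cdot,J\cdot)$, and fix a point $p\in K$. Let $\D\subseteq\C$ be the closed unit disk, with coordinate $\zeta=x+iy$. Consider the Banach manifold of $W^{1,4}$-maps $u:\D\to X$ with $u(S^1)\subseteq K$ and $u(1)=p$. We denote by $\B$ its connected component that contains the constant map $p$, and define
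\[\M:=\big\{(s,u)\in\R\times\B\;\big|\;\dbar u=(sv,0)\big\},\qquad\dbar u:=\tfrac12(u_x+Ju_y).\]

Let $J_s$ be the pullback of $i\oplus J$ under the diffeomorphism $(\zeta,z,w)\mapsto(\zeta,z-s\bar\zeta v,w)$ of $\C\times X$. Then $(s,u)\in\R\times\B$ lies in $\M$ iff the graph
\[\widehat u:\D\to\C\times X,\qquad\widehat u(\zeta):=(\zeta,u(\zeta)),\]
is $J_s$-holomorphic. The boundary of the graph lies on $S^1\times K$. This submanifold is totally real, because $J_s$ covers $i$ and restricts to $J$ on the fibers $\{\zeta\}\times X$. By Theorem \ref{thm:elliptic}\eqref{it:smooth} all solutions $u$ are therefore smooth.

The proof of Theorem \ref{thm:proj} rests on the following.

\begin{prop}[compactness]\label{prop:compact}
The space $\M$ is compact.
\end{prop}

For its proof we need three lemmas. We write $|du|^2:=|u_x|^2+|u_y|^2$.

\begin{lemma}[area bound]\label{le:area}
There is a constant $\rho<1$ such that for every $(s,u)\in\M$ and every measurable set $U\subseteq\D$,
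\[|s|\leq\rho,\qquad\int_\D|du|^2=4\pi s^2,\qquad\Big|\int_Uu^*\omega\Big|\leq\pi\rho^2.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:area}]
Using the Euclidean inner product, we define
\[b(t):=\max_{z\in\pr(K)}\langle e^{it}z,v\rangle,\qquad\rho:=\frac1{2\pi}\int_0^{2\pi}b(t)\,dt.\]
The function $b$ is continuous and at most $1$, and $b(0)<1$ since $v\notin\pr(K)$. Hence $\rho<1$. The map $f:=\pr\circ u$ satisfies $\partial f/\partial\bar\zeta=sv$, so Stokes' theorem for $f\,d\zeta$ gives
\[sv=\frac1{2\pi}\int_0^{2\pi}e^{it}f(e^{it})\,dt.\]
The inner product of the integrand with $v$ lies between $-b(t+\pi)$ and $b(t)$. It follows that $|s|\leq\rho$.

The loop $u|_{S^1}$ is contractible in $K$ and $\Lambda|_K$ is closed, so $\int_\D u^*\omega=0$. Expanding $4s^2=|u_x+Ju_y|^2$, we obtain
\begin{equation}\label{eq:energy}
\omega(u_x,u_y)=\tfrac12|du|^2-2s^2.
\end{equation}
Integration over $\D$ gives the second assertion. Since $s^2=|\dbar u|^2\leq\frac12|du|^2$, equality \eqref{eq:energy} also shows that $\omega(u_x,u_y)\geq-\rho^2$. Thus the integrals of $u^*\omega$ over $U$ and over $\D\setminus U$ are both at least $-\pi\rho^2$. Their sum is zero. This proves Lemma \ref{le:area}.
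\end{proof}

\begin{lemma}[isoperimetric inequality modulo $\pi$]\label{le:iso}
There is a constant $C$ with the following property. Let $\gamma$ be a piecewise smooth loop in $X$ that has length $\ell$, or that consists of a path of length $\ell$ followed by a path in $K$. Then
\[\dist\Big(\int_\gamma\Lambda,\;\pi\Z\Big)\leq C\ell^2.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:iso}]
By geometric boundedness and Rauch's comparison theorem there is $\varepsilon>0$ such that, at every point of $X$, the exponential map is a diffeomorphism on the $\varepsilon$-ball and distorts lengths there by a factor of at most $2$. For a loop of length $\ell<\varepsilon$, the geodesic cone from one of its points therefore has area at most $\ell^2$. Since $|\omega(\xi,\xi')|\leq|\xi||\xi'|$, Stokes' theorem bounds the integral of $\Lambda$ over such a loop by $\ell^2$ in absolute value.

As $K$ is a compact submanifold, we may shrink $\varepsilon$ so that any two points of $K$ at distance $\delta<\varepsilon$ are joined in $K$ by a path of length at most $2\delta$. If $\ell<\varepsilon/3$, we replace the part of $\gamma$ that runs in $K$, if there is one, by such a path. By \eqref{eq:periods} this does not change $\int_\gamma\Lambda$ modulo $\pi$, and the new loop has length at most $3\ell$. So the distance in question is at most $9\ell^2$. If $\ell\geq\varepsilon/3$, we use that it never exceeds $\pi/2$. This proves Lemma \ref{le:iso}.
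\end{proof}

\begin{lemma}[H\"older estimate]\label{le:holder}
There are constants $\beta>0$ and $C'$ such that
\[\dist\big(u(\zeta),u(\zeta')\big)\leq C'|\zeta-\zeta'|^\beta,\qquad\forall(s,u)\in\M,\ \zeta,\zeta'\in\D.\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:holder}]
Fix $\zeta_0\in\D$. For $0<r\leq1$ let $D_r:=\{\zeta\in\D\mid|\zeta-\zeta_0|\leq r\}$ and
\[a(r):=\int_{D_r}u^*\omega,\qquad E(r):=\int_{D_r}|du|^2.\]
Let $\ell(r)$ be the length of $u$ along the circle or arc $\{\zeta\in\D\mid|\zeta-\zeta_0|=r\}$. The rest of $\partial D_r$ is mapped to $K$. The function $E$ is absolutely continuous, and $\ell(r)^2\leq2\pi rE'(r)$ for almost every $r$, by the Cauchy--Schwarz inequality. Lemma \ref{le:area} gives $|a|\leq\pi\rho^2$. Together with Stokes' theorem and Lemma \ref{le:iso} this implies
\[(1-\rho^2)|a|\leq\min\big\{|a|,\pi-|a|\big\}=\dist(a,\pi\Z)\leq C\ell^2\leq2\pi CrE'.\]
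By \eqref{eq:energy} we have $E\leq2a+4\pi r^2$. Hence the function $G(r):=E(r)+r^2$ satisfies
\[G\leq\frac{4\pi C}{1-\rho^2}\,rE'+14r^2\leq\frac{rG'}{2\beta},\qquad\text{where }\ \frac1{2\beta}:=\max\Big\{\frac{4\pi C}{1-\rho^2},\,7\Big\}.\]
So $r^{-2\beta}G(r)$ is nondecreasing. Since $G(1)\leq4\pi+1<14$ by Lemma \ref{le:area}, we conclude that
\[E(r)\leq14\,r^{2\beta}\]
for all $\zeta_0$ and $r$. The function $h:=\dist\big(u(\cdot),u(\zeta')\big)$ is Lipschitz, and $|dh|\leq|du|$ almost everywhere. Applying Theorem \ref{thm:morrey} to $h$ proves Lemma \ref{le:holder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Let $(s_k,u_k)$ be a sequence in $\M$. By Lemma \ref{le:area} we may assume that $s_k$ converges. By Lemma \ref{le:holder} the graphs $\widehat u_k$ are equicontinuous. Since $u_k(1)=p$ and $X$ is complete, they take values in a fixed compact set. In view of Theorem \ref{thm:elliptic}\eqref{it:conv} it remains to bound $c_k:=\max|d\widehat u_k|$.

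Suppose that $c_k\to\infty$ along a subsequence, and let the maximum be attained at $\zeta_k$. After passing to a further subsequence, one of the following holds for all $k$.
\begin{itemize}
\item $c_k(1-|\zeta_k|)\geq1$. We put $\chi_k(\eta):=\zeta_k+\eta/c_k$ on the open unit disk, and $\eta_k:=0$.
\item $c_k(1-|\zeta_k|)<1$. We put $\chi_k(\eta):=e^{i\eta/c_k}\zeta_k/|\zeta_k|$ on the closed upper half-plane, and $\eta_k:=-ic_k\log|\zeta_k|$.
\end{itemize}
In both cases the $\eta_k$ stay in a compact part of the domain, and $\chi_k(\eta_k)=\zeta_k$. The derivatives of $\widehat u_k\circ\chi_k$ are bounded by $1$, and their norms at $\eta_k$ tend to $1$. By Theorem \ref{thm:elliptic}\eqref{it:conv} a subsequence of these maps converges to a nonconstant map. But $\chi_k$ shrinks compact sets to points, so the limit is constant by equicontinuity. This contradiction proves Proposition \ref{prop:compact}.
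\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
The space $\M$ is the zero set of the smooth section $(s,u)\mapsto\dbar u-(sv,0)$ of the Banach bundle over $\R\times\B$ with fibers $L^4(\D,u^*TX)$. At a zero, its derivative $\mathcal D_u$ with respect to $u$ is a real linear Cauchy--Riemann operator. It acts on the sections of $u^*TX$ that are tangent to $K$ along $S^1$ and vanish at $1$. The Maslov index of $u\in\B$ is zero, and the condition at $1$ has codimension $\dim K$. Hence $\mathcal D_u$ is Fredholm of index $0$, by Theorem \ref{thm:RR}.

By Lemma \ref{le:area} the only point of $\M$ with $s=0$ is $(0,p)$. The kernel of $\mathcal D_p$ consists of the holomorphic maps $\D\to\C^{\dim K}$ that are real on $S^1$ and vanish at $1$. It is therefore trivial, and $\mathcal D_p$ is bijective.

We now perturb the equation, leaving it unchanged for $s=0$. At any other point $(s,u)\in\M$ the cokernel of $\mathcal D_u$ is spanned by finitely many smooth sections. Each of them has the form $\zeta\mapsto Y(\zeta,u(\zeta))$ for a smooth $\zeta$-dependent vector field $Y$ on $X$. Since $\M$ is compact and surjectivity is an open condition, there are such vector fields $Y_1,\ldots,Y_N$ for which the section
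\[\sigma(s,u,\tau):=\dbar u-(sv,0)+s\sum_{j=1}^N\tau_jY_j(\cdot,u),\qquad\tau\in\R^N,\]
has surjective derivative at every point of $\M\times\{0\}$. By the implicit function theorem, some open neighbourhood $\N$ of $\M\times\{0\}$ in $\sigma^{-1}(0)$ is a manifold of dimension $N+1$.

Let $P:\N\to\R^N$ be the projection. We choose a relatively compact open neighbourhood $U\subseteq\N$ of the compact set $P^{-1}(0)=\M\times\{0\}$. For small $\tau$ we have $\tau\notin P(\partial U)$ and $(0,p,\tau)\in U$. By Sard's theorem we may choose such a $\tau$ to be a regular value of $P|_U$. Then
\[\Gamma:=U\cap P^{-1}(\tau)\]
is a closed one-dimensional manifold. The function $s:\Gamma\to\R$ vanishes only at $(0,p,\tau)$. Its derivative there is nonzero, because $\mathcal D_p$ is injective. So $s$ changes sign exactly once on a union of circles, which is impossible. Hence the vector $v$ does not exist. This proves Theorem \ref{thm:proj}.
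\end{proof}

\appendix
\section{Tools from elliptic theory}\label{sec:tools}

The following three standard results were used in Section \ref{sec:proj}.

\begin{thm}[Morrey's lemma]\label{thm:morrey}
For $\beta\in(0,1)$ and $A>0$ there is a constant $C'$ with the following property. If $h:\D\to\R$ is Lipschitz and
\[\int_{\{\zeta\in\D\,\mid\,|\zeta-\zeta_0|\leq r\}}|dh|^2\leq Ar^{2\beta},\qquad\forall\zeta_0\in\D,\ 0<r\leq1,\]
then $|h(\zeta)-h(\zeta')|\leq C'|\zeta-\zeta'|^\beta$ for all $\zeta,\zeta'\in\D$.
\end{thm}

See \cite[Theorem 7.19]{GT}.\footnote{Together with the Cauchy--Schwarz inequality, that theorem bounds the oscillation of $h$ on every disk of radius $r$ inside $\D$ by a constant times $r^\beta$. Two points of $\D$ at distance $r\leq1$ lie in two such disks that intersect.}

\begin{thm}[local regularity]\label{thm:elliptic}
Let $J_k\to J_\infty$ be a $C^\infty_{\mathrm{loc}}$-convergent sequence of almost complex structures on a manifold $V$. Let $Q\subseteq V$ be a closed submanifold of half the dimension that is totally real for all of them, and $\Sigma$ a Riemann surface, possibly noncompact or with boundary.
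\begin{enumerate}[(i)]
\item\label{it:smooth} Every $J_\infty$-holomorphic map $(\Sigma,\partial\Sigma)\to(V,Q)$ of class $W^{1,4}_{\mathrm{loc}}$ is smooth.
\item\label{it:conv} A sequence of $J_k$-holomorphic maps $u_k:(\Sigma,\partial\Sigma)\to(V,Q)$ with values in a fixed compact set and with uniformly bounded first derivatives has a subsequence that converges in $C^\infty$ on compact subsets of $\Sigma$.
\end{enumerate}
\end{thm}

See \cite[Theorems B.4.1 and B.4.2]{MS}. These are local consequences of the Calder\'on--Zygmund inequality, and they involve no symplectic form.

\begin{thm}[Riemann--Roch]\label{thm:RR}
Let $E\to\D$ be a complex vector bundle of rank $m$, and $F\subseteq E|_{S^1}$ a totally real subbundle of rank $m$ with Maslov index $\mu$. Every real linear Cauchy--Riemann operator, viewed as a map from the $W^{1,4}$-sections of $E$ with boundary values in $F$ to the $L^4$-sections of $E$, is Fredholm of index $m+\mu$.
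\end{thm}

See \cite[Theorem C.1.10]{MS}. Here we have trivialized the $(0,1)$-forms on $\D$ by $d\bar\zeta$.

\end{document}
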